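\documentclass[12pt,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\LP}{\Lambda_{LP}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{The Landau Pole of the O(N) Model to All Orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landau pole of the O(N) model in 3+1 dimensions is known to be harmless at large N, and the first $1/N$ correction has been renormalized. I prove that it is harmless at every order in $1/N$. Each coefficient of each Euclidean correlation function has a smooth continuum limit, while each coefficient of the bare quartic coupling tends to zero. The limit allows a mass deformation, and it depends neither on the cutoff function nor on irrelevant potential terms of natural size. The same counterterms make the pressure finite to all orders, both below the critical temperature and at the complex saddles above it. By contrast, the finite sextic deformation available at $N=\infty$ has no continuum limit at next-to-leading order.
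\end{abstract}

\maketitle

\section{Motivation}

A Landau pole is usually read as a sign that a field theory needs a cutoff. The O(N) model in 3+1 dimensions is one of the few places where this reading can be tested beyond weak coupling. Its first large N solution had a tachyon \cite{CJP}, which made the $1/N$ correction to the effective potential complex \cite{Root}. Abbott, Kang and Schnitzer then found a massive vacuum without a tachyon \cite{AKS}. Removing the cutoff in this vacuum requires a negative bare coupling, as in Symanzik's asymptotically free scalar theory \cite{Sym}.

Romatschke has argued that this continuum limit should be taken seriously \cite{R1,R2}. In Ref.~\cite{R2} he found finite observables at $N=\infty$, also in the presence of mass and sextic deformations, and concluded that the model is UV complete and asymptotically free. He left open whether $1/N$ corrections spoil this conclusion.

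Since then, the first correction to the vacuum free energy and the two-point function has been renormalized in the massive vacuum \cite{R3,RSW}. It contains double logarithms of the kind discussed in Ref.~\cite{RW}. Earlier next-to-leading order (NLO) work \cite{ABW,Jak,FPS} concerns positive coupling, where the Landau pole sits in the auxiliary field propagator. Power counting has long suggested that $1/N$ expansions are renormalizable to all orders \cite{Parisi}, and Jakov\'ac outlined a general strategy for this model \cite{Jak}. He also noted two difficulties. Four-point subgraphs converge at first order, but might need counterterms later. And the thermal correction to the auxiliary propagator falls only like $T^2/k^2$, so that it conceals subdivergences. I know of no treatment of the massive vacuum beyond NLO.

In this work I treat all orders. Result 1 establishes the continuum limit, asymptotic freedom and insensitivity to irrelevant couplings. Result 2 shows that the sextic deformation of Ref.~\cite{R2} does not survive $1/N$ corrections. Result 3 establishes finiteness of the pressure. All three concern the coefficients of the $1/N$ expansion, and I make no claim about the sum of the series.

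I use Polchinski's flow equation method \cite{Pol} in the inductive form of Ref.~\cite{KKS}, applied graph by graph. The comparison of thermal and vacuum flows is taken from Kopper, M\"uller and Reisz \cite{KMR}. Using the logarithms of asymptotic freedom to improve convergence is familiar from constructions of the planar negative coupling theory \cite{Riv}. The new ingredients are a power counting that keeps the exact power of the logarithm at every order in $1/N$, and an all-order treatment of the concealed thermal subdivergences.

\section{Calculation -- The $1/N$ expansion in the massive vacuum}

Let $\chi$ be smooth and rotation invariant, with $0\le\chi\le1$, $\chi(k)=1$ for $|k|\le\frac12$ and $\chi(k)=0$ for $|k|\ge1$. With cutoff $K$ and $\int_k=\int\frac{d^4k}{(2\pi)^4}$, define
\begin{equation}
G(k)=\frac{\chi(k/K)}{k^2+m^2\chi(k/K)}\,,\qquad \rho=\vec\phi^{\,2}-N\int_k G(k)\,.
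\end{equation}
The Euclidean action, including an auxiliary field $\sigma$, is
\begin{align}
S&=\int d^4x\Big[\tfrac12\vec\phi\, G^{-1}\vec\phi+\frac{N\sigma^2}{16g_0}+\tfrac12\sigma\rho+\sum_{n=3}^{n_{\max}}\frac{\alpha_n\rho^n}{N^{n-1}}\Big]+S_{ct}\,,\label{action}\\
S_{ct}&=\int d^4x\Big[\frac z2(\partial\vec\phi)^2+\frac\mu2\vec\phi^{\,2}+\frac v2\sigma\vec\phi^{\,2}+\frac{Ns}{2}\sigma^2+Nh\sigma\Big]\,.
\end{align}
The counterterms $z,\mu,v,s,h$ are series in $1/N$ without constant term. Integrating out $\sigma$ produces a bare mass and the interaction $-\frac gN(\vec\phi^{\,2})^2$, where
\begin{equation}\label{gbare}
g=\frac{g_0(1+v)^2}{1+8g_0s}\,.
\end{equation}
Modes of $\sigma$ with $|k|>2K$ do not couple to $\vec\phi^{\,2}$. I may therefore multiply the bare $\sigma$ covariance by $\chi(k/4K)$ without changing any $\phi$ correlator.

Let $B(k)=\int_qG(q)G(q+k)$ be the bubble. Fix $a>0$ and set
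\begin{equation}
\frac1{8g_0}=\frac{B(0)}2+\frac a{32\pi^2}\,,\qquad\text{so that}\quad g_0=\frac{4\pi^2}{\ln(K^2/m^2)+O(1)}\,.
\end{equation}
The large N saddle is at $\sigma=0$. Summing bubble chains gives the $\sigma$ propagator $D/N$, with
\begin{equation}\label{Ddef}
D(k)=\frac{32\pi^2\chi(k/4K)}{a+F_K(k)}\,,\qquad F_K(k)=8\pi^2\int_q\big[G(q)-G(q+k)\big]^2\ge0\,.
\end{equation}
As $K\to\infty$, $F_K$ tends to $F=\int_0^1dx\,\ln[1+x(1-x)k^2/m^2]$. In terms of the Landau pole $\LP$ and the mass deformation $m_0^2$ of Ref.~\cite{R2},
\begin{equation}
a=\ln\frac{m^2}{\LP^2}\,,\qquad 4\pi^2m_0^2=m^2(a-1)\,.
\end{equation}
The undeformed theory has $a=1$, and $a>0$ covers all $m_0^2>-\LP^2/4\pi^2$.

In estimates I set $m=1$ and write $\br k=\sqrt{k^2+1}$ and $L(x)=1+\ln2x$. The sign $\lesssim$ means inequality up to a constant independent of $K$, of the momenta, and of the flow scale introduced below. For every multi-index $w$,
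\begin{equation}\label{lines}
|\partial^wG(k)|\lesssim\br k^{-2-|w|}\,,\qquad |\partial^wD(k)|\lesssim\frac{\br k^{-|w|}}{L(\br k)}\,.
\end{equation}
The first bound is immediate. For the second, take $|k|\le4K$ and keep only $1\le|q|\le|k|/8$ in (\ref{Ddef}). There $G(q)\ge1/(2q^2)$ and $G(q+k)\le1/(49q^2)$, which gives $a+F_K\gtrsim L(\br k)$. To bound derivatives, choose a smooth $\eta$ with $\eta(x)+\eta(1/x)=1$ and $\eta(x)=0$ for $x\ge2$. Then
\begin{equation}\label{Hdef}
B(k)=2\int_qG(q)H_k(q)\,,\qquad H_k(q)=G(k-q)\,\eta\!\left(\frac{\br q}{\br{k-q}}\right).
\end{equation}
On the support of $H$ one has $\br{k-q}\gtrsim\br k+\br q$. Any derivative of order $n$ in $k$ and $q$ therefore obeys
\begin{equation}\label{Hbound}
|\partial^nH_k(q)|\lesssim(\br k+\br q)^{-2-n}\,.
\end{equation}
Hence $|\partial^wB|\lesssim\br k^{-|w|}$ for $|w|\ge1$, and (\ref{lines}) follows. These bounds also upgrade the pointwise convergence of $G$ and $D$ to locally uniform convergence of all derivatives.

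\subsection{Graphs and Counterterms}
\label{sec:graphs}

The expansion consists of graphs with lines $G$ and $D/N$, the cubic vertex $\frac12\sigma\rho$, and the vertices $\alpha_n$. Call a graph \emph{admissible} if no $\phi$ line joins the two fields of a single $\rho$, and no two cubic vertices are joined by two $\phi$ lines. Other graphs are removed by the subtraction in $\rho$ or are already contained in $D$. I choose $h$ to cancel all $\sigma$ one-point graphs. Connected correlators are then trees made of one-particle irreducible (1PI) graphs with at least two legs.

Consider a connected graph with $2r$ external $\phi$ legs and $f$ external $\sigma$ legs. Form a reduced graph whose nodes are the closed index loops, the $r$ open index lines and the $\alpha_n$ vertices. Its edges are the $D$ lines and the factors $\rho$ of the $\alpha_n$ vertices. Each edge gives $1/N$, and each node other than an open line gives $N$. The graph is thus of order $N^{1-r-\ell}$, where $\ell$ is the loop number of the reduced graph.

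Counting external $\sigma$ legs in the valence, the sum of $(\text{valence}-2)$ over the nodes is $2\ell-2+f$. Only open lines can have valence one, and a closed loop of valence two must be adjacent to an $\alpha_n$ vertex. So each order in $1/N$ contains finitely many graphs.

I subtract three types of 1PI graph with at least one line: $\phi\phi$, $\sigma\phi\phi$ and $\sigma\sigma$. All of these have $\ell\ge1$. Indeed, a reduced tree with these legs has at most two leaves, so it is a path, and the graph would be reducible or the excluded bubble. Graphs with four $\phi$ legs are \emph{not} subtracted.

For an admissible 1PI graph $\gamma$, put $\omega=4-2r-2f$ and
\begin{equation}
R_\gamma=\sum_{\mathcal S}A(\gamma/\mathcal S)\,.
\end{equation}
Here $A$ is the Feynman integral, and $\mathcal S$ runs over all sets of vertex-disjoint 1PI subgraphs of the three subtracted types. In $\gamma/\mathcal S$, each $\gamma'\in\mathcal S$ is shrunk to a vertex $\delta_{\gamma'}$. If $\gamma$ itself is of subtracted type, $\delta_\gamma$ is the polynomial of degree $\omega$ for which the Taylor expansion of $R_\gamma$ at zero momentum vanishes through degree $\omega$. This defines the $\delta_\gamma$ recursively. By rotation invariance, their sums with the usual symmetry and index factors have the form of the terms $z,\mu,v,s$, and I take this as the definition of those terms.

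Now replace each counterterm vertex in the expansion of (\ref{action}) by the graphs that define it. By the standard combinatorics of counterterms \cite{Collins}, each pair $(\gamma,\mathcal S)$ arises with the weight of $\gamma$. It remains to check that $\gamma$ is admissible. A cubic vertex in an inserted 1PI graph has at most one leg leaving that graph, so a bubble touching the inserted graph has a line inside it. Hence a forbidden bubble, like a forbidden self-contraction, can appear only if a line joins the two $\phi$ legs of one counterterm vertex. Among 1PI graphs, this happens only for $\sigma$ one-point and vacuum graphs.

Every 1PI function with at least two legs is therefore the sum of the $R_\gamma$ over admissible graphs. The two exceptions will matter in section \ref{sec:T}.

\subsection{Removing the Cutoff}
\label{sec:flow}

Let $\theta$ be smooth, with $\theta(x)=0$ for $x\le1$ and $\theta(x)=1$ for $x\ge2$. Replace each line $C\in\{G,D\}$ by $C^\kappa(k)=\theta(\br k/\kappa)C(k)$, keep the counterterms fixed, and call the result $R^\kappa_\gamma$. At $\kappa=\frac12$ this is $R_\gamma$. At $\kappa=5K$ all lines vanish, so $R_\gamma^{5K}=\delta_\gamma$, which is zero if $\gamma$ is not subtracted.

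Deleting a line $l$ from $\gamma$ leaves a chain of 1PI pieces $\gamma_1,\dots,\gamma_t$, possibly single vertices, joined by lines $l_1,\dots,l_{t-1}$. The sets $\mathcal S$ that leave $l$ uncontracted are exactly the unions of such sets for the pieces. Therefore
\begin{equation}\label{flow}
\kappa\partial_\kappa R^\kappa_\gamma=\sum_{l\in\gamma}\int_q\kappa\partial_\kappa C_l^\kappa(q)\prod_{i=1}^tR^\kappa_{\gamma_i}\prod_{i=1}^{t-1}C^\kappa_{l_i}\,.
\end{equation}
Each piece has at least two legs and fewer lines than $\gamma$. The integral is restricted to $\kappa\le\br q\le2\kappa$.

For the irrelevant couplings I assume
\begin{equation}\label{natural}
|\alpha_n|\lesssim K^{4-2n}L(K)^{1-n}\,.
\end{equation}
This is the natural size $g_0^{n-1}/K^{2n-4}$, for which all terms of the potential are comparable at $\vec\phi^{\,2}\sim NK^2/g_0$. Since $\int_kG\lesssim K^2$, a potential with such coefficients in powers of $\vec\phi^{\,2}$ obeys the same bounds when re-expanded in $\rho$.

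The central estimate is the following. For $\frac12\le\kappa\le5K$ and $L=L(\kappa)$,
\begin{equation}\label{main}
|\partial^wR^\kappa_\gamma(p)|\lesssim\kappa^{\omega-|w|}\,L^{1-r}\,P\,,\qquad P=(1+\ln L)^b\,(1+|p|/\kappa)^b\,.
\end{equation}
The exponent $b$ depends only on $\gamma$ and $w$, and I allow it to increase during the proof. The power of $L$ does not grow with the order of the graph.

I prove (\ref{main}) by induction on the number of lines. It holds for the cubic vertex, and by (\ref{natural}) for the $\alpha_n$ vertices. Suppose the $t$ lines displayed in (\ref{flow}) consist of $t_G$ lines $G$ and $t_D$ lines $D$. Then $\sum r_i=r+t_G$ and $\sum f_i=f+2t_D$. By (\ref{lines}), each $G^\kappa$ contributes $\kappa^{-2}$, each $D^\kappa$ contributes $L^{-1}$, and each momentum derivative contributes $\kappa^{-1}$. The total powers of $\kappa$ and $L$ are
\begin{equation}
4+\sum_i\omega_i-2t_G=\omega\,,\qquad \sum_i(1-r_i)-t_D=-r\,.
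\end{equation}
The flow thus gains one power of $L$ over (\ref{main}):
\begin{equation}\label{dflow}
|\kappa\partial_\kappa\partial^wR^\kappa_\gamma|\lesssim\kappa^{\omega-|w|}L^{-r}P\,.
\end{equation}
This is integrated with $d\kappa/\kappa=dL$ in three cases.
\begin{enumerate}
\item[(a)] If $|w|>\omega$, integrate down from $5K$, where $\partial^wR^\kappa_\gamma$ vanishes. The negative power of $\kappa$ gives (\ref{main}).
\item[(b)] If $r=2$, $f=0$ and $w=0$, again integrate down from zero at $5K$. Now use
\[
\int_L^\infty \frac{dL'}{L'^2}(1+\ln L')^b\lesssim\frac{(1+\ln L)^b}{L}\,.
\]
\item[(c)] If $\gamma$ is subtracted and $|w|\le\omega$, set $p=0$ and integrate up from $\kappa=\frac12$, where $\partial^wR_\gamma(0)=0$. For $|w|<\omega$ the positive power of $\kappa$ gives (\ref{main}). For $|w|=\omega$, where $r=0$ or $1$, use
\[
\int_1^L\frac{dL'}{L'^{\,r}}(1+\ln L')^b\lesssim L^{1-r}(1+\ln L)^{b+1}\,.
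\]
Taylor's formula then extends the bound to $p\ne0$, in order of decreasing $|w|$.
\end{enumerate}
These cases are exhaustive, so (\ref{main}) is proved.

The same induction proves convergence as $K\to\infty$. At fixed $\kappa$, the integrand of (\ref{flow}) and its momentum derivatives converge, because the lines and the pieces do. The integrals over $q$ and $\kappa$ are dominated by the $K$-independent bounds just used. So $R^\kappa_\gamma$ converges together with all its derivatives.

The limit solves the same recursion with the continuum lines, with $5K$ replaced by infinity and with $\alpha_n=0$. It therefore does not depend on $\chi$, and it vanishes for every graph containing an $\alpha_n$ vertex.

Finally, (\ref{main}) at $\kappa=5K$ bounds the counterterms. With $L=L(K)$, each coefficient of $z$ and $v$ is $O((\ln L)^b)$, and each coefficient of $s$ is $O(L(\ln L)^b)$. Since $g_0\sim1/L$, each coefficient of (\ref{gbare}) is $O((\ln L)^b/L)$. The $\alpha_n$ terms add only $O(L^{-2})$ to the quartic coupling. This proves:

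\medskip\noindent\textbf{Result 1.} \emph{Let $m>0$ and $a>0$, and let the $\alpha_n$ obey (\ref{natural}). With the counterterms above, every coefficient in the $1/N$ expansion of every connected $\phi$ correlator converges as $K\to\infty$. The limit is smooth and polynomially bounded at all Euclidean momenta, and is independent of $\chi$ and of all $\alpha_n$. Every coefficient of the bare quartic coupling is $O((\ln\ln K)^b/\ln K)$ for some $b$.}\medskip

The limit is interacting, since its four-point amplitude starts with $32\pi^2/[N(a+F)]$ in each channel.

As a check, consider the $\sigma\phi\phi$ vertex at order $1/N$ with $\alpha_n=0$. At zero momentum it is $\frac1N\int_k[DG^2+D^2G\,T_3]$, where $T_3(k)=\int_qG(q)^2G(q+k)$. At large $k$, $T_3\simeq\ln k^2/(16\pi^2k^2)$ and $D\simeq32\pi^2/\ln k^2$. The two terms then give $2\ln\ln K$ and $4\ln\ln K$, so $v\simeq-\frac6N\ln\ln K$. This matches the rescaling $\frac6N\ln\varepsilon$ found in dimensional regularization in Ref.~\cite{R3}.

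\subsection{The Sextic Deformation at Fixed Scale}

Ref.~\cite{R2} tunes the sextic coupling so that a term $\pm m^6/M^2$ survives in the pressure. In the present notation this means
\begin{equation}\label{sextic}
\alpha_3=\pm\frac{64g_0^3}{M^2}+O(1/N)\,,\qquad \alpha_{n\ge4}=0\,,
\end{equation}
with $M$ fixed. Result 1 covers only $M^2\gtrsim K^2/L$, where $L=L(K)$ in this subsection. Let me now show that fixed $M$ fails.

A factor $\rho$ of the sextic vertex attaches to a $\phi$ line either directly or through a bubble and a $D$ line. The sum is $2+BD=D/(4g_0)$. Two such factors are joined by $2NB+NB^2D=NBD/(4g_0)$. The sextic vertex therefore acts like a term $\mp N\sigma^3/M^2$, except that a line with both ends on such vertices carries $\hat D/N$, where
\begin{equation}
\hat D(k)=4g_0B(k)D(k)=D(k)-8g_0\chi(k/4K)\,.
\end{equation}

Let $\mathcal A$ be the coefficient of $\delta_{ab}\delta_{cd}/N^2$ in the amputated connected four-point function. Keep the external momenta fixed, and let $k$ be the momentum entering the pair $ab$. Assume that the two-point function is bounded through order $1/N$. There are four kinds of contribution to $\mathcal A$.
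\begin{itemize}
\item Graphs without sextic vertices, with the counterterms of Result 1 for $\alpha_n=0$, are bounded.

\item Other choices of counterterms, and $\sigma$ one-point graphs, shift four quantities by $K$-dependent constants: the kinetic term of $\phi$, its mass, the cubic vertex and the $\sigma^2$ term. The first two shifts are bounded by assumption, and contribute $O(L)$. The last two contribute $c_1D(k)+c_2D(k)^2$, with arbitrary constants $c_1,c_2$. The $1/N$ correction to $\alpha_3$ does not enter at this order.

\item One sextic vertex on the loop gives a vertex correction proportional to $V(p,k)=\int_qD(q)D(q+k)G(q+p)$. It sits either on an open line or inside a bubble. Since $D+\frac12BD^2=D^2/8g_0$, the constant $V(0,0)$ only changes $c_1$ and $c_2$. By (\ref{lines}), the first derivatives of $V$ are $O(K)$ uniformly, so $|V-V(0,0)|\lesssim K(|p|+|k|)$. On an open line the remainder is thus $O(K)$. Inside a bubble, its $k$ derivative is $\lesssim K\int_{|p|\le K}\br p^{-4}\lesssim KL$. Up to a further change of $c_2$, the contribution is $O(KL)$.

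\item Two sextic vertices on the loop give $18M^{-4}D(k)^2\int_q\hat D(q)\hat D(q+k)$. This integral is even in $k$, and its fourth derivatives are $O(L)$ by (\ref{lines}). It therefore equals a constant plus $-k^2J/8+O(L)$, where $J=\int_q|\nabla\hat D|^2$.
\end{itemize}
Altogether,
\begin{equation}\label{div}
\frac{\mathcal A}{D(k)^2}=\frac{c_1}{D(k)}+c_2-\frac{9J}{4M^4}\,k^2+O(KL)\,.
\end{equation}

At $|q|=K/8$ one has $B\gtrsim1$ and $D\ge8g_0$, so $\hat D\gtrsim L^{-2}$. At $|q|=2K$, $\hat D$ vanishes. The Cauchy--Schwarz inequality in the radial variable gives
\begin{equation}
L^{-4}\lesssim\int_{K/8}^{2K}dq\,q^3|\hat D'|^2\int_{K/8}^{2K}\frac{dq}{q^3}\lesssim\frac J{K^2}\,.
\end{equation}
Thus $J\gtrsim K^2/L^4$, which dominates the error in (\ref{div}).

Now evaluate (\ref{div}) at three distinct values of $k^2$. Since $1/D\to(a+F)/32\pi^2$ and $F$ is strictly concave in $k^2$, a linear combination with bounded coefficients removes $c_1$ and $c_2$ but not the $k^2$ term. This proves:

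\medskip\noindent\textbf{Result 2.} \emph{For the deformation (\ref{sextic}) with any finite $M$ and either sign, no choice of the $1/N$ terms in the bare kinetic, mass, quartic and sextic couplings keeps both the two-point and the four-point function bounded at NLO. If the former is bounded, the latter grows at least like $K^2/\ln^4K$ at some fixed momentum.}\medskip

\section{Finite temperature}
\label{sec:T}

Set $\alpha_n=0$ and keep the vacuum counterterms. Write $\int^T_q=T\sum_{q_0}\int\frac{d^3q}{(2\pi)^3}$ for the Matsubara sum-integral. Constants may now depend on $T$. For smooth compactly supported $\psi$, Poisson summation gives
\begin{equation}\label{poisson}
\Big|\Big(\int^T_q-\int_q\Big)\psi\Big|\lesssim\int_q|\partial_0^n\psi|\qquad\text{for every }n\ge2\,.
\end{equation}

\subsection{The Saddles}

Shifting $\sigma$ by a constant $c$ turns $G$ into $G_c$, with squared mass $m^2+c$. The large N saddle satisfies
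\begin{equation}\label{gapK}
\frac c{8g_0}+\frac12\int^T_qG_c-\frac12\int_qG=0\,.
\end{equation}
As $K\to\infty$ this becomes the gap equation of Ref.~\cite{R2} for $m_T^2=m^2+c$,
\begin{equation}\label{gap}
\Phi(m_T^2)\equiv m_T^2\ln\frac{m_T^2}{e\LP^2}-4\pi^2m_0^2+16\pi^2\int\frac{d^3q}{(2\pi)^3}\frac{1}{E_q(e^{E_q/T}-1)}=0\,,
\end{equation}
where $E_q=\sqrt{\mathbf q^2+m_T^2}$. Call a root \emph{regular} if it is either positive with $\Phi'>0$, or non-real on the principal sheet. These are the preferred root below $T_c$ and the complex pair above $T_c$ found in Refs.~\cite{R1,R2}. By Hurwitz's theorem, a regular root is a limit of roots of (\ref{gapK}).

The thermal $\sigma$ propagator is given by $D_T^{-1}=1/8g_0-B_T/2$ for $|k|\le2K$, where $B_T(k)=\int^T_qG_c(q)G_c(q+k)$. For a real root, $B_T(k)\le B_T(0)$ by Cauchy--Schwarz. Hence $D_T^{-1}(k)\ge D_T^{-1}(0)$, which tends to $\Phi'/32\pi^2>0$.

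For a non-real root, the imaginary part of (\ref{gapK}) reads $1/8g_0=\frac12\int_q^T|G_c|^2$. Since ${\rm Im}\,G_c$ has a fixed sign,
\begin{equation}
{\rm Re}\,D_T^{-1}(k)=\frac14\int_q^T\big|G_c(q+k)-\overline{G_c(q)}\big|^2\ge\frac12\int_q^T({\rm Im}\,G_c)^2\,.
\end{equation}
In both cases $D_T$ is bounded at all Matsubara momenta, uniformly for large $K$.

I also need the \emph{vacuum} propagator $D_{c'}$, built from $G_{c'}$, for $c'$ on the segment from $0$ to $c$. Its continuum limit is given by
\begin{equation}
32\pi^2D_{c'}^{-1}(k)=\int_0^1dx\,\ln\frac{m^2+c'+x(1-x)k^2}{\LP^2}\,.
\end{equation}
For non-real $c'$ the imaginary part does not vanish. For a real root, the thermal term in (\ref{gap}) decreases with $m_T^2$, so $\Phi'>0$ implies $m_T^2>\LP^2$. The integral is then positive along the whole segment. Moreover $D_{c'}^{-1}-D^{-1}$ is bounded for $|k|\le2K$, because $G_{c'}-G=O(\br k^{-4})$. So $G_{c'}$ and $D_{c'}$ obey (\ref{lines}) uniformly on the segment for large $K$, and section \ref{sec:flow} applies to them.

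\subsection{Shifting the Mass}

First consider the zero temperature 1PI functions in the background $\sigma=c'$. They have lines $G_{c'},D_{c'}$ and local couplings $(z,\mu+vc',v,s)$. Let $x(c')$ be the four Taylor coefficients at zero momentum that correspond to these couplings, minus their large N values. By construction $x(0)=0$.

Introduce four extra vertices, of the same form as the counterterms, with coefficients $x$. They satisfy (\ref{main}), so they may be included as elementary vertices in sections \ref{sec:graphs} and \ref{sec:flow}. This gives a theory with couplings $x+\delta(x)$, where $\delta(x)$ is the sum of the $\delta_\gamma$. Its Taylor coefficients are exactly $x$.

The map from couplings to Taylor coefficients is injective. At each order in $1/N$ it is the identity plus lower-order terms, except that the $\sigma\sigma$ coefficient also depends on the other three couplings at the same order. Hence $x+\delta(x)=(z,\mu+vc',v,s)$. At each order, every 1PI function with at least two legs is therefore a polynomial in the coefficients of $x$, and the coefficients $R_\gamma$ of that polynomial converge.

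Differentiating a 1PI function with respect to $c'$ adds a $\sigma$ leg at zero momentum. At order $N^{-j}$ this yields
\begin{equation}
\frac{dx^{(j)}}{dc'}=U_K(c')\,x^{(j)}+W_K\big(c';x^{(1)},\dots,x^{(j-1)}\big)\,,\qquad x^{(j)}(0)=0\,,
\end{equation}
where $W_K$ is a polynomial in the lower orders. The matrix $U_K$ and the coefficients of $W_K$ are uniformly bounded on the segment and converge. By Gr\"onwall's inequality and induction on $j$, $x(c')$ is bounded and converges.

So all vacuum 1PI functions with at least two legs converge at $\sigma=c$. Integrating the $\sigma\sigma$ function along the segment gives the same conclusion for the $\sigma$ one-point function and for the change in vacuum energy.

\subsection{Thermal Graphs}

From now on, $G$, $B$ and $D$ denote the vacuum quantities at $\sigma=c$, and graphs may contain the vertices $x$. Put $\Delta=\frac12(B_T-B)$, so that $D_T^{-1}=D^{-1}-\Delta$. Define a linear functional $\TT$ by
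\begin{equation}
\TT\psi=\sum_{|\nu|\le2}\frac{t_\nu}{\nu!}\,\partial^\nu\psi(0)\,,\qquad t_\nu=\Big(\int^T_q-\int_q\Big)q^\nu G(q)\,.
\end{equation}
The moments $t_\nu$ converge as $K\to\infty$ by (\ref{poisson}), and odd moments vanish.

By (\ref{Hdef}), $\Delta(k)=(\int_q^T-\int_q)G(q)H_k(q)$ at Matsubara $k$. Expand $H_k$ around $q=0$ through third order. For $\br k>2$, its Taylor coefficients are those of $G(k-q)$. By (\ref{Hbound}), the $n$-th derivatives of the remainder are $\lesssim\br k^{-6}\br q^{4-n}$. Applying (\ref{poisson}) with $n=7$ gives
\begin{equation}
\Delta(k)=\Delta_1(k)+O(\br k^{-6})\,,\qquad\Delta_1(k)=\TT\big[q\mapsto G(k+q)\big]\,.
\end{equation}
For bounded $k$ this just says that both terms are bounded. Since $D_T$ is bounded, it follows that
\begin{equation}\label{split}
D_T=D+D\Delta_1D+D\Delta_1D\Delta_1D+E\,,\qquad|E(k)|\lesssim\br k^{-6}\,.
\end{equation}

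Insert (\ref{split}) for every $\sigma$ line, treating the four terms as four types of line. Let $u$ be the number of factors $\Delta_1$ in a graph. As in section \ref{sec:graphs}, the counterterms organize the expansion into amplitudes $R^T_\gamma$. Only subgraphs made entirely of $G$ and $D$ lines are subtracted. For graphs without $E$ lines, let $R_\gamma$ be the same expression with integrals in place of sum-integrals. Four steps remain.

\emph{(i) The amplitudes $R_\gamma$.} Each factor $\Delta_1$ comes with one extra $D$, so it improves a line by $\kappa^{-2}L^{-1}$. This is the same as increasing $r$ by one. The proof of (\ref{main}) and of convergence therefore goes through with $r$ replaced by $r+u$, also in $\omega$. Graphs with $u\ge1$ fall under case (a) or (b), so they need no overall subtraction. The only graphs not covered are $\sigma$ one-point and vacuum graphs with $u\le1$. These never occur as pieces in (\ref{flow}).

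\emph{(ii) The differences $R_\gamma^T-R_\gamma$.} For any graph without $E$ lines, this difference vanishes at $\kappa=5K$. I claim that at Matsubara momenta it is $\lesssim\kappa^{-n}(1+|p|/\kappa)^b$ for every $n$, with $b$ depending on $n$.

Subtract the two versions of (\ref{flow}). One obtains terms containing such a difference for a piece, plus $\int^T_q-\int_q$ of the vacuum integrand. The former obey the claim by induction. The latter obeys it by (\ref{poisson}), since each $q$ derivative gains $1/\kappa$. Integrating down from $5K$ proves the claim, and dominated convergence shows that the difference has a limit. This step includes one-point and vacuum graphs.

\emph{(iii) Graphs with an $E$ line.} By (i) and (ii), pieces without $E$ lines are $\lesssim\kappa^{\omega_i}L^b(1+|p|/\kappa)^b$, where $\omega_i=4-2r_i-2f_i$. Induction in the thermal version of (\ref{flow}) then gives $|R_\gamma^{T,\kappa}|\lesssim\kappa^{\omega-6}L^b(1+|p|/\kappa)^b$. Since $\omega\le4$, the flow can always be integrated down from zero at $5K$, and the amplitude converges. No momentum derivatives of $E$ are needed.

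\emph{(iv) One-point and vacuum graphs.} Here only the difference from zero temperature is required. Graphs with $u=0$ are handled by (ii). What remains are the $R_\gamma$ with $u=1$, and the exceptional counterterm graphs of section \ref{sec:graphs}.

If $u=1$, then $\Delta_1$ is $\TT$ applied to a single $\phi$ line with two external $\phi$ legs of momenta $\pm q$. So $\gamma$ corresponds to a $\sigma\phi\phi$ or $\phi\phi$ graph $\gamma'$ whose open index line is one line $G$ between two cubic vertices. A proper 1PI subgraph of $\gamma'$ containing that line has two $\phi$ legs and at least two further legs, so it is not subtracted. The subtractions of $\gamma$ are thus those of $\gamma'$ without the overall one:
\begin{equation}\label{open}
R_\gamma=\TT\,(R_{\gamma'}-\delta_{\gamma'})\,.
\end{equation}

These $\gamma'$ are exactly the graphs that form a forbidden bubble when their $\phi$ legs are joined. The exceptional counterterm graphs are therefore the self-contractions of the same $\delta_{\gamma'}$. Since $\delta_{\gamma'}$ has degree at most two, the thermal minus the vacuum value of such a self-contraction is $\TT\delta_{\gamma'}$. Its weight equals that of (\ref{open}), because both terms arise by replacing the external fields $\phi_a(q)\phi_b(-q)$ of $\gamma'$ by $\delta_{ab}\TT$. The sum is $\TT R_{\gamma'}$, which converges. This is the cancellation of the concealed subdivergences.

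It remains to treat the terms without vertices. The thermal parts of the $\phi$ determinant and of the large N tadpole converge by (\ref{poisson}). The $\sigma$ determinant contributes to the free energy
\begin{equation}
\frac12\Big(\int^T_k-\int_k\Big)\ln(1-4g_0B)+\frac12\int^T_k\ln(1-D\Delta)\,.
\end{equation}
The first term converges by (\ref{poisson}) and the bounds on $B$. In the second,
\[
\ln(1-D\Delta)=-D\Delta_1-\tfrac12(D\Delta_1)^2+O(\br k^{-6})\,.
\]
The linear term is the case of (ii) and (iv) in which $\gamma'$ is the one-loop self-energy. The quadratic term is $O(\br k^{-4}L(\br k)^{-2})$, which is integrable. The normalization of the $\sigma$ integral involves $\ln[1+8g_0s\chi(k/4K)]$, whose thermal part tends to zero by (\ref{poisson}).

All thermal 1PI functions at $\sigma=c$ thus converge, including the effective potential measured from the vacuum. The exact stationary point differs from $c$ by a series in $1/N$. Its coefficients are polynomials in these functions and in $D_T(0)$, so they converge too. The pressure is minus the stationary value, and correlators are trees. This proves:

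\medskip\noindent\textbf{Result 3.} \emph{Let $\alpha_n=0$, let $T>0$, and let $m_T^2$ be a regular root of (\ref{gap}). With the temperature-independent counterterms of Result 1, every coefficient in the $1/N$ expansion about this saddle converges as $K\to\infty$, both for $p(T)-p(0)$ and for every Matsubara correlator of $\phi$.}\medskip

\section{Summary}

I have shown that the $1/N$ expansion of the O(N) model about its massive vacuum has a continuum limit at every order. No coefficient has a singularity at the Landau pole or at any other Euclidean momentum. Four-point subgraphs never need an overall subtraction, and the bare coupling vanishes order by order. The same bare action gives a finite pressure at every regular saddle. In this sense the conclusion of Ref.~\cite{R2} is not an artifact of $N=\infty$.

The corrections do change the picture for deformations. The mass remains a free parameter, and irrelevant potential terms of natural size leave no trace. A sextic term that remains visible at $N=\infty$ destroys the continuum limit at NLO.

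These results do not construct the theory at finite N, and they do not prove unitarity. They are blind to effects exponentially small in N, such as the vacuum decay found by Bardeen and Moshe \cite{BM}. They exclude the point $T=T_c$, and they do not decide how the complex saddles combine into a partition function \cite{Weller}. Those questions remain open here.

\begin{thebibliography}{99}
\bibitem{CJP} S.~Coleman, R.~Jackiw and H.~D.~Politzer, Phys. Rev. D \textbf{10}, 2491 (1974).
\bibitem{Root} R.~G.~Root, Phys. Rev. D \textbf{10}, 3322 (1974).
\bibitem{AKS} L.~F.~Abbott, J.~S.~Kang and H.~J.~Schnitzer, Phys. Rev. D \textbf{13}, 2212 (1976).
\bibitem{Sym} K.~Symanzik, Lett. Nuovo Cim. \textbf{6}, 77 (1973).
\bibitem{R1} P.~Romatschke, \emph{A solvable quantum field theory with asymptotic freedom in 3+1 dimensions}, arXiv:2211.15683.
\bibitem{R2} P.~Romatschke, \emph{Life at the Landau pole}, arXiv:2212.03254.
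\bibitem{R3} P.~Romatschke, \emph{An alternative to perturbative renormalization in 3+1 dimensional field theories}, arXiv:2401.06847.
\bibitem{RSW} P.~Romatschke, C.-W.~Su and R.~Weller, \emph{Mass from nothing}, arXiv:2405.00088.
\bibitem{RW} C.~Rim and W.~I.~Weisberger, Phys. Rev. Lett. \textbf{53}, 965 (1984).
\bibitem{ABW} J.~O.~Andersen, D.~Boer and H.~J.~Warringa, Phys. Rev. D \textbf{70}, 116007 (2004).
\bibitem{Jak} A.~Jakov\'ac, \emph{Renormalization of O(N) model in 1/N expansion in auxiliary field formalism}, arXiv:0808.1800.
\bibitem{FPS} G.~Fej\H{o}s, A.~Patk\'os and Zs.~Sz\'ep, arXiv:0902.0473 and arXiv:1404.4426.
\bibitem{Parisi} G.~Parisi, Nucl. Phys. B \textbf{100}, 368 (1975).
\bibitem{Pol} J.~Polchinski, Nucl. Phys. B \textbf{231}, 269 (1984).
\bibitem{KKS} G.~Keller, C.~Kopper and M.~Salmhofer, Helv. Phys. Acta \textbf{65}, 32 (1992).
\bibitem{KMR} C.~Kopper, V.~F.~M\"uller and T.~Reisz, \emph{Temperature independent renormalization of finite temperature field theory}, arXiv:hep-th/0003254.
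\bibitem{Riv} V.~Rivasseau, Commun. Math. Phys. \textbf{95}, 445 (1984).
\bibitem{Collins} J.~C.~Collins, \emph{Renormalization} (Cambridge University Press, 1984), chapter 5.
\bibitem{BM} W.~A.~Bardeen and M.~Moshe, Phys. Rev. D \textbf{28}, 1372 (1983).
\bibitem{Weller} R.~D.~Weller, \emph{Can negative bare couplings make sense? The $\vec\phi^{\,4}$ theory at large N}, arXiv:2310.02516.
\end{thebibliography}

\end{document}
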